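# The three Mori fibre spaces of a Pfaffian Fano 3-fold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a general Fano 3-fold of codimension three in $\mathbb P(1,1,1,1,2,2,3)$ has pliability exactly three: the circle of Sarkisov links found by Ahmadinezhad and Zucconi passes through all of its Mori fibre spaces. The same argument shows that a general quartic 3-fold containing a plane has exactly two Mori fibre space models.

## 1. Introduction

The ground field is $\mathbb C$, and "general" refers to a nonempty Zariski open set of parameters.

Every uniruled 3-fold is birational to a Mori fibre space (Mfs), usually to more than one. Listing them all refines the rationality problem, since $\mathbb P^3$ is one of the candidates.

**Definition 1.1** (Corti). The *pliability* $\mathcal P(X)$ is the set of Mfs birational to $X$, modulo square equivalence.

Let $X\subset\mathbb P(1^4,2^2,3)$ be a general Pfaffian Fano 3-fold. Ahmadinezhad and Zucconi [AZ] link $X$ to a Fano 3-fold $Y=Y_{3,3}\subset\mathbb P(1^5,2)$ with a node, and to a cubic surface fibration $Z/\mathbb P^1$. Thus $|\mathcal P(X)|\ge3$. For this family, their closing question asks whether equality holds. It does.

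**Theorem 1.2.** *Every Mfs birational to $X$ is isomorphic to $X$ or $Y$, or is square equivalent to $Z/\mathbb P^1$. In particular $|\mathcal P(X)|=3$, the pliability graph of [AZ] is a triangle, and $X$ is not birational to a conic bundle.*

Part of the proof also gives the following.

**Theorem 1.3.** *A general $Y_{3,3}\subset\mathbb P(1^5,2)$ has pliability two. Its other model is the cubic fibration on a general quartic 3-fold containing a plane.*

The foreword of [CR] mentions an intersection of two cubics with two models, as a suggestion of Grinenko and Pukhlikov. We know of no proof in print, and [BCZ] leaves the pliability of its non-rigid cubic fibrations open. The rigid general Pfaffian 3-folds were determined in [AO]. Pukhlikov [P1] proved rigidity of general cubic fibrations under the $K^2$-condition, and Sobolev [S] treated a rigid family violating it. Our $Z$ violates it and is not rigid.

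We use the method of maximal singularities [P2], the test classes and elliptic involutions of [CPR], and restriction to K3 surfaces as in [CM]. Where [P1] repeatedly blows up a line in a fibre, we blow down the family of its deformations.

## 2. Mori fibre spaces and maximal singularities

A Mfs is a $K$-negative fibration of relative Picard number one with $\mathbb Q$-factorial terminal total space. Two Mfs are *square equivalent* if some birational map respects the fibrations and is an isomorphism of generic fibres.

A mobile system $\mathcal M$ has *degree* $n$ if $\mathcal M\sim-nK$ modulo fibres. We write $M=\frac1n\mathcal M$, and $\Xi=M^2$ for the intersection cycle of two general members. A *centre of $M$* is the centre of a divisor of negative discrepancy. Birational transforms keep their names. Besides inversion of adjunction, we use the following results.

* **(K1)** [C1] If a very ample system on a Mfs is transformed to a Fano Mfs and has no centre there, the birational map is an isomorphism.
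* **(K2)** [K] If a centre contains a terminal quotient point, the Kawamata blow up of that point has negative discrepancy.
* **(K3)** [C2, Theorem 3.1] Let $L\ni P$ be a smooth curve on a smooth surface, $N$ a mobile $\mathbb Q$-system and $0\le c\le1$. If $cL+N$ is not log canonical (lc) at $P$, then $(N^2)_P>4(1-c)$.
* **(K4)** (Segre, Manin; see [I]) A cubic surface of Picard number one is isomorphic to every Mfs birational to it over its ground field. The degree of a non-canonical mobile system on it is lowered by a birational involution.
* **(K5)** [CPW] If an effective $D\sim_{\mathbb Q}-K$ on a smooth cubic surface is not lc at $P$, neither is the tangent plane section $T_P$.
* **(K6)** [KSC, Chapter 6] The lc threshold of a plane curve germ is the infimum of the bounds given by weighted blow ups in all local coordinates.

**Lemma 2.1.** *The following hold on a smooth 3-fold, with $\Gamma\cong\mathbb P^1$ and $c=\operatorname{mult}_\Gamma M$.*

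1. *If the summands of $N_\Gamma$ have degree at least $-b$, then $M\cdot\Gamma\ge-bc$.*
2. *A plane or quadric on which $M$ has degree at most $1$, or bidegree at most $(1,1)$, contains no centre.*
3. *If $N_\Gamma=\mathcal O(-1)^2$, $c\le1$ and $M\cdot\Gamma+c\le1$, then $\Gamma$ contains no centre.*

*Proof.* For (1), take the leading term of a member along $\Gamma$. In (2) the restriction is lc, and inversion of adjunction applies. For (3), blow up $\Gamma$ and use (2). ∎

**Lemma 2.2.** *Let $\Theta$ be a negative semidefinite set of curves on a normal projective surface, and let $H$ be nef and big. If $c>1$, no effective divisor is numerically $(1-c)H$ modulo $\Theta$.*

*Proof.* Otherwise $\Theta$ supports a big divisor, whose positive part has positive square. ∎

### 2.1. Counting multiplicities

Let $F$ be a surface through a smooth point $P$, and let $e\ge0$. Suppose that $M-eF$ is canonical near $P$, and that $v$ is a divisor of discrepancy zero with centre $P$. Blow up its successive centres $P_1=P,\dots,P_q$, with exceptional divisors $E_i$. Say $P_1,\dots,P_j$ are points and the others are curves. Put
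$$\nu_i=\operatorname{mult}_{P_i}M,\qquad z_i=2-\nu_i,$$
so that $\nu_1\ge\dots\ge\nu_q\ge1$.

For $i\le j$, let $m_i$ and $h_i$ be the multiplicities at $P_i$ of $\Xi$ and of its part not contained in $F$. Let $\chi_i$ be $1$ if $P_i\in F$ and $0$ otherwise. Put $\pi_i=1$ for $i\ge j$. For $i<j$, let $\pi_i$ be the sum of the $\pi_k$ over the points $P_k\in E_i$. Finally put $g=\sum\pi_iz_i^2$. Then
$$\sum_{i\le j}\pi_im_i\ge g+4\sum_{i\le q}\pi_i(\nu_i-1),\qquad \sum_{i\le q}\pi_i(\nu_i-1)\ge\sum_{i\le j}\pi_i(1+e\chi_i).\tag{1}$$
The first inequality is the counting of multiplicities $\sum\pi_im_i\ge\sum\pi_i\nu_i^2$ of [P2, Chapter 2]. For the second, $E_j$ has discrepancy at least $\sum_{i\le j}\pi_i(z_i+e\chi_i)$, and each later step lowers the discrepancy by at most $\nu_i-1$.

If $j\ge2$, put $R=\pi_2+\dots+\pi_j$, and note that $R\ge\pi_1$.

**Lemma 2.3.** *Suppose $j=1$, or $e=0$, or $h_2\le4$. Then $m_1\ge4+4e$, and one of the following holds:*

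* *(A) $P_2\in F$ is a point and $m_1+m_2\ge8+8e$;*
* *(B) $P_2$ is a point and $m_1+h_2\ge8+4e$;*
* *(C) $j=1$ and $m_1\ge4+4e+g$.*

*Proof.* The numbers $x_i=m_i-4-4e\chi_i$ satisfy $\sum\pi_ix_i\ge g$, and any positive $x_i$ is at most $x_1$. So $x_1\ge0$. If $j\ge2$, then $R\ge\pi_1$ gives $x_1+x_i\ge0$ for some $i\ge2$. ∎

For a divisor $D$ on a smooth surface, let $v_i(D)$ be the sum of its multiplicities at the first $i$ infinitely near points of a smooth curve germ at $P$.

**Lemma 2.4.** *Let $F$ be smooth, $j\ge2$ and $h_1\le h$, where $h\in\{3,4\}$. Put $\Delta=m_1-h_1-4e+h_2$. Then*
$$\Delta\ge\min\Big\{4,\ \frac{(4-h)\pi_1+4R+g}{W}\Big\}.$$
*One may always take $W=\pi_1+R$. One may take $W=\pi_1$ if $P_2\notin F$, and $W=\pi_1+R/2$ if $j\ge3$ and $P_3\notin F\setminus E_1$.*

*Suppose also that $v_i(M|_F)\le i+1$ for $i\le3$ along germs through $P_2$. Then $\Delta\ge11/3$ if $h=3$, and $\Delta\ge3$ if $h=4$.*

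*Proof.* Put $y_i=m_i-h_i-4e$, so $y_1\ge0$. We have $\sum\chi_i\pi_iy_i\le Wy_1$. For the last choice of $W$ this uses $\pi_2\le R/2$, together with $y_2+y_3\le y_1$ when $P_3\in F\cap E_1$. Now (1) gives
$$(\Delta-h_2)W+h_2R\ge(4-h)\pi_1+4R+g.$$
Separating $R\le W$ from $R>W$ proves the first claim.

For the second we may assume $P_2\in F$. Then $\nu_2\le3/2$, so $z_i^2\ge(\nu_i-1)/2$ for $i\ge2$, and $g\ge R/2$ by (1). This suffices when $W=\pi_1+R/2$ is allowed.

Otherwise $\nu_1+\nu_2+\nu_3\le4$. This follows from the hypothesis if $P_3$ meets $F\setminus E_1$, and from $\nu_2+\nu_3\le\nu_1$ if $P_3=E_1\cap E_2$. In the remaining case $P_3$ is another line meeting $\ell=E_1\cap F$. Lemma 2.1(1), applied after the three blow ups, gives $\nu_2+\nu_3-\nu_1\le2\operatorname{mult}_\ell M\le2(2-\nu_1)$.

Put $y=\nu_3-1$ and $N=\sum\pi_i(\nu_i-1)$. Then $\pi_1<N\le(1-3y)\pi_1+y\sum\pi_i$. Hence $\sum\pi_i>3\pi_1$ and $N\le\frac13\sum\pi_i$. By Cauchy–Schwarz, $g\ge\frac43N\ge\frac43(\pi_1+R)$, which suffices. ∎

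## 3. The initial model and its singularities

Let $A_3,B_3,C_2,D_2$ be general forms in $x,x_1,x_2,u$. Put $a_3=xC_2+x_1D_2$ and $a_4=xA_3+x_1B_3$. The equations of $X$ are
$$yy_1=-a_4,\qquad uy-xy_1=a_3,\qquad yz=A_3D_2-(y_1+C_2)B_3,$$
$$x_1z=uA_3+y_1(y_1+C_2),\qquad xz=-uB_3-y_1D_2 .$$
It has degree $19/6$ and two singular points, of types $\frac12(1,1,1)$ and $\frac13(1,1,2)$.

Put $w=y_1/u$, $z'=z/u$, $f=uw^2+C_2w+A_3$ and $f'=D_2w+B_3$. We obtain the birational models
$$Y=\{x_1z'=f,\ xz'=-f'\},\qquad V=\{xuw^2+a_3w+a_4=0\}\subset\mathbb P^4 .$$
The quartic $V$ contains the plane $\Pi=\{x=x_1=0\}$. Its singularities are a $cA_2$ point $p_0$ at the vertex $w\ne0$ and seven nodes $p_1,\dots,p_7$. These are the base points of the pencil $\langle f,f'\rangle$ on $\Pi$, all of whose members are irreducible.

The 3-fold $Y$ has degree $9/2$, a $\frac12(1,1,1)$ point and a node. The projection to $V$ contracts a curve $\Gamma_i$ of degree $1/2$ to each $p_i$.

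Blowing up $\Pi$ gives $Z\to\mathbb P^1$, with $t=x/x_1$ and fibres $F_t$. Here $H=-K_Z\sim E+F$, where $E$ lies over $\Pi$. Over $p_i$ lies a section $s_i$. The only singularity of $Z$ is a node on $s_0\cap F_0$, which we also call $p_0$. Six lines $L_1,\dots,L_6\subset F_0$ pass through it. On small resolutions of $V$, the curves $s_i$ and $\Gamma_i$ have normal bundle $\mathcal O(-1)^2$.

Let $U\to Z$ be the blow up of the node, with exceptional quadric $G$. Flopping the $L_i$ turns $F_0$ into a plane, and contracting it to a $\frac12(1,1,1)$ point gives the Mfs $\widetilde Z/\mathbb P^1$ of [AZ], with $-K^3=5/2$.

The new fibre over $0$ is $G$, blown up at the six points $o_i=L_i\cap G$, with the conic through them contracted. The flopped curves $L_i^+$ have degree $1/2$. A curve of type $(a,b)$ through $r$ of the $o_i$ has degree $(3a+3b-r)/2$. The *lines* of this fibre are the twelve rulings through the $o_i$.

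On $U$ we have $-K_U\sim E+F$, and $E$ is ruled by the lines of $\Pi$ through $p_0$. The reducible fibres of this ruling are $s_i+\ell_i$, where $\ell_i=p_0p_i$ for $i\ge1$ and $\ell_0=\Pi\cap\{u=0\}$. On $U$, the normal bundle of $s_0$ is $\mathcal O(-1)\oplus\mathcal O(-2)$, and that of $\ell_i$, $i\ge1$, is $\mathcal O(-1)^2$.

The *special sections* are $s_0,\dots,s_7$ on $Z$, and $s_0,\ell_1,\dots,\ell_7$ on $\widetilde Z$. A smooth point of a fibre is *multiple* if it is an Eckardt point, or lies on two lines of a singular fibre.

For $P\in V\setminus\Pi$, choose coordinates, keeping $\Pi=\{x=x_1=0\}$, in which $P$ is the $x_1$-vertex. Write the equation of $V$ as $x_1^3Q_1+x_1^2Q_2+x_1Q_3+xR_3$. On the plane $Q_1=0$, let $n(P)$ be the intersection number of $Q_2$ with a general member of $\langle Q_3,R_3\rangle$, counted only at the common zeros of the three forms.

**Lemma 3.1.** *A general $X$ has the following properties.*

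* *(G1) Each cubic fibre is smooth or has one node. Every plane other than $\Pi$ cuts $V$ in a reduced curve.*
* *(G2) No multiple point lies on $E$. A multiple point of a cubic fibre lies on no horizontal line of $V$, and is a double point of its tangent hyperplane section.*
* *(G3) Except for $s_0$ at $p_0$, special sections avoid the lines of singular fibres, the lines through Eckardt points, and the points $P$ where $T_P$ is reducible and not lc.*
* *(G4) $n(P)\le3$ for all $P$.*
* *(G5) Under $\varphi=(x:x_1:x_2:u)$, no complete curve in the smooth locus of $X$ maps onto a line in $\{xu=0\}$.*

*Proof.* We count conditions.

(G1) Cubics with worse singularities have codimension two. Cubics with at most one node have reduced plane sections, which settles planes meeting $\Pi$ in a line. For other planes missing $p_0$, non-reducedness is 7 conditions on 6 parameters. For planes through $p_0$ on which $xu$ has rank $2,1,0$, it is $6,4,3$ conditions on $4,3,2$ parameters respectively.

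(G2) There are finitely many multiple points, and lying on $E$ is a further condition. We may add $(x-tx_1)(wC_2'+A_3')$ to the equation without changing $F_t$. This shows that a horizontal line through the point requires 4 conditions on 3 parameters. It also varies the quadratic part of the tangent section.

(G3) The pointed cubics $(F_t,s(t))$ are arbitrary, and each excluded position has codimension two. For (G2) and (G3) on $G$, move the $o_i$ by changing the terms of $B_3$ divisible by $x_1$.

(G4) Two binary sextics have a common quartic factor in codimension 4. Singular conics have codimension 1, and on them $n(P)\ge4$ costs at least 3 more conditions. Double lines have codimension 3 and cost 2 more. If the tangent hyperplane contains $p_0$, the two cubics share a zero, but that incidence is itself one condition. In each case the codimension exceeds $\dim V$.

(G5) The coordinates $y,y_1,z$ must restrict to polynomials on the line. This is 3 conditions on 2 parameters, or 2 conditions on 1 parameter for lines through $(0:0:1:0)$. ∎

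**Lemma 3.2.** *Let $\Lambda\ne\Pi$ be a plane, excluding those with $\ell_0\subset\Lambda\subset\{u=0\}$. Let $S$ be the minimal resolution of a general hyperplane section of $V$ through $\Lambda$, and let $B\in|H|$ be cut by $\Lambda$.*

1. *$S$ is a K3 surface. A node of $V$ at which $V\cap\Lambda$ has multiplicity $m$ gives an $A_{m-1}$ chain. If $p_0\in\Lambda$, it gives an $A_2$ or $A_3$ chain, whose ends $\varepsilon_x,\varepsilon_u$ correspond to the components of the tangent cone $xu=0$. There are no other exceptional curves.*
2. *If $0\le B'\le B$ and $h^0(B')=1$, then $B'$ is supported on a forest of $(-2)$-curves.*

*Proof.* Away from $p_0$, part (1) follows from (G1), Bertini and the equation of a node. At $p_0$ we get $A_2$ unless $\Lambda$ contains one of the three directions $x=u=x_1D_2=0$. In that case the leading terms of the section are $xu+\tau^2(\alpha x+\beta u)+d\tau^4$, where $(\alpha,\beta)$ moves along a line. This is $A_3$ unless $\alpha\beta\equiv d$, which happens only for the excluded planes. Part (2) is Riemann–Roch. ∎

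We write $\ell_S=S\cap\Pi$. By the list of extended Dynkin diagrams, a forest of $(-2)$-curves is negative semidefinite in each of these cases:

* it has at most five vertices;
* it has six vertices, of valence at most 3;
* it has seven vertices, of valence at most 3, and at most one is trivalent.

### 3.1. The strategy

We transform a very ample system from an arbitrary Mfs to $X$, $Y$ or $Z$, choosing the model and the map so that its degree is least. Section 4 lists the maps that lower the degree. Sections 5 and 6 show that when none applies, the Mfs is the chosen model.

## 4. The birational maps

By [AZ, §§4–5] there are Sarkisov links
$$X\dashrightarrow Y,\qquad X\dashrightarrow\widetilde Z,\qquad Y\dashrightarrow Z .$$
They start with the three Kawamata blow ups, and the first ends with the blow up of the node of $Y$.

If the extracted divisor has negative discrepancy, the corresponding link lowers the degree. So does the link from $Z$ or $\widetilde Z$ to its Fano model, when $M\sim-K+\lambda F$ with $\lambda<0$. Both statements follow by pushing $K+M$ across the link.

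For a system on $V$, write $n_Y$ and $n_Z$ for its degrees on $Y$ and $Z$.

**Lemma 4.1.** *Let $L\not\subset\Pi$ be a line of $V$ containing no smooth point of $V$ on $\Pi$. There is $\sigma\in\operatorname{Bir}V$ with the following property whenever $c=\operatorname{mult}_L\mathcal M>n_Y$.*

* *If $L$ is none of the $L_i$, then $n_Y(\sigma\mathcal M)<n_Y(\mathcal M)$.*
* *If $L=L_i$, then $n_Z(\sigma\mathcal M)<n_Y(\mathcal M)$ and $n_Y(\sigma\mathcal M)<n_Z(\mathcal M)$.*

*Proof.* Let $S$ resolve a general hyperplane section through $L$. Its reduced exceptional cycle $\varepsilon$ is empty, or of type $A_1$ or $A_2$. Let $\Theta$ be the chain $\ell_S\cup\varepsilon$.

Projection from $L$ induces the elliptic pencil $\Phi=H-L-\varepsilon$. Exactly one component $O$ of $\Theta$ is horizontal, and it is a section. Inversion with respect to $O$, as $S$ varies, defines $\sigma$.

The mobile part of $\mathcal M|_S$ is nef, and equals $n_Y\Phi+(n_Y-c)L$ modulo $\Theta$. It would be negative on a fibre component disjoint from $\Theta$. So fibres containing no component of $\Theta$ are irreducible.

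Each remaining fibre has just one component outside $\Theta$. It is a general conic residual to $L$ in a cubic fibre, or a general residual cubic in $V\cap\{u=0\}$. Therefore $L+\sigma L\equiv a\Phi$ modulo $\Theta$, and contracting $\Theta$ shows that $a>0$.

If $L$ is none of the $L_i$, every vertical component of $\Theta$ meets $O$, so $\sigma\Theta=\Theta$. The new degree is then $n_Y+a(n_Y-c)$.

If $L=L_i$, then $O=\varepsilon_u$. There is a fibre $\varepsilon_x+\ell_S+Q$, with $Q\subset F_0$, and $\sigma$ exchanges $\ell_S$ and $Q$. Modulo $\sigma\Theta$ we have $F\equiv L$, and the mobile part is $n_Z\Phi+(n_Y-c)L$. So $\sigma$ exchanges the two degrees and adds $a(n_Y-c)$ to each. ∎

## 5. The Fano models

**Proposition 5.1.** *Let $M$ be given on $X$ or $Y$, and suppose the blow ups of both singular points have non-negative discrepancy. On $Y$, suppose also that $M$ has multiplicity at most $1$ along the lines of Lemma 4.1. Then $M$ has no centre.*

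By (K2) and Lemma 2.1(2), a centre is a smooth point or a curve avoiding the quotient points.

### 5.1. Curves

Let $C$ have multiplicity $c>1$. Its degree $d$ is an integer less than $-K^3$. Let $\overline C$ be its image under $|-K|$.

*Case 1: $\overline C$ is not a line (on $X$), or is not planar (on $Y$).* Then $\overline C$ is a conic, a cubic or a non-planar quartic, and is $r$-normal for $r\ge2$. Either $C\cong\overline C$, or $C$ normalises the one double point of $\overline C$.

The coordinates of higher weight are polynomials on $C$ in the first case. In the second, relations at most quadratic in them suffice. So off the quotient points, $C$ is cut out by forms of degree $m$, where
$$(d,m)=(2,3),\ (3,6)\ \text{on }X,\qquad (d,m)=(3,2),\ (4,4)\ \text{on }Y.$$
On a general such surface,
$$0\le m(-K)^3-2cd+c^2C^2,\qquad C^2=2p_a-2-(m-1)d+\eta .$$
Here $p_a\le1$ is the genus of $C$ on the minimal resolution, and $\eta$ is the contribution of the node of $Y$.

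We have $\eta\le1/2$ unless $C$ is singular at the node. In that case $p_a=0$ and the surface has an $A_1$ or $A_2$ point, so $\eta\le8/3$. Indeed, if the tangent plane of $C$ lies in the tangent cone, we may write the node as $\xi_1\xi_3+\xi_2\xi_4=0$ and $C$ as $\xi_1=\xi_2=\theta(\xi_3,\xi_4)=0$, with $\theta$ of order two. A general combination of these three equations cuts an $A_2$ point.

In every case the displayed inequality fails for $c>1$.

*Case 2: $C\subset Y$ spans a plane $\Lambda$ meeting $\Pi$ in a point.* On the surface $S$ of Lemma 3.2, let $\Theta=\operatorname{Supp}(B-C)\cup\ell_S$. This is a forest with at most six vertices, as $\ell_S\cdot B=1$.

Six vertices require two residual lines and an $A_3$ chain. Lines through $p_0$ meet the ends of this chain, and at most one residual line meets the same end as $\ell_S$. So no valence exceeds 3. Since $M|_S-cC\equiv(1-c)H$ modulo $\Theta$, Lemma 2.2 gives a contradiction.

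*Case 3: $C\subset Y$ spans a plane $\Lambda$ meeting $\Pi$ in a line.* Then $\Lambda\cap F_t=C+L$ for some $t$. On $Z$ we have $M\sim(1+a)H-aF$ with $a\ge0$, so $\operatorname{mult}_{s_i}M\ge a$.

Blow up $F_t$ at five of the nodes $p_i\notin\Lambda$, and let $E'$ be the transform of $E\cap F_t$. Then $(1-c)H+cL+aE'$ is effective. But $E'^2=-2$, $L^2\le-1/2$ and $L\cdot E'=1$, contrary to Lemma 2.2.

*Case 4: $C\subset X$ and $\overline C$ is a line.* Let $\Lambda\ni p_0$ be the plane over $\overline C$. By (G5) it is not contained in $\{xu=0\}$. Let $\varepsilon$ be the reduced chain over $p_0$ on $S$. Then $B-\varepsilon$ defines the double cover $S\to\mathbb P^2$, and contains neither $\varepsilon_x$ nor $\varepsilon_u$.

Let $N$ be the component of $\{u=0\}$ outside $B$. Let $\Theta$ consist of $N$, $\ell_S$, and all components of $B$ except $C$ and $\varepsilon_u$. The functions $x,u$ have orders $1,2$ along $\varepsilon_u$. So $y_1=uw$, $y=-a_4/y_1$ and $z=uz'$, as sections of multiples of $B-\varepsilon$, have poles only in $\Theta$. Thus $(1-c)(B-\varepsilon)$ is effective modulo $\Theta$.

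The curves $N$ and $\varepsilon_x$ are disjoint, and each meets $B-\varepsilon$ once. With Lemma 3.2(2), this shows that $\Theta$ is a forest. It contains at most one further curve $C'$ dominating $\overline C$.

If $\overline C$ meets $\{x=u=0\}$, then $\Theta$ has at most five vertices. Otherwise $\Theta\setminus C'$ consists of two disjoint chains:

* $N$, and possibly a line through $p_0$;
* $\varepsilon_x$ and $\ell_S$, and possibly either a line through $p_0$ or at most two curves over a node.

So $\Theta$ has at most seven vertices, with at most one branch vertex, which is trivalent. Lemma 2.2 applies again.

### 5.2. Smooth points of $X$

A centre $P$ has $\operatorname{mult}_P\Xi>4$, by Lemma 2.3 applied at the canonical threshold. The equations show that the fibres of $\varphi$ of positive dimension are the following irreducible curves $\Gamma$, smooth off the quotient points.

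| Image | Degree |
|---|---|
| $u=a_3=a_4=0$, $x\ne0$ | $1/2$ |
| images of $p_1,\dots,p_7$ | $1/3$ |
| $x=B_3=D_2=0$ | $2/3$ |
| $x=u=a_3=0$ | $5/6$ or $7/6$ |

Off the curves of the first three kinds, $\operatorname{mult}_P\Xi\le\frac65\cdot\frac{19}6<4$.

Let $\alpha\le1/2$ and $\beta\le1/3$ be the orders of $M$ along the Kawamata divisors. Put $c=\operatorname{mult}_\Gamma M$, and blow up the quotient points on $\Gamma$.

* In degree $1/2$ we get $M\cdot\Gamma=1/2-\alpha$ and $c\le2\alpha$.
* In degree $1/3$ we get $M\cdot\Gamma=1/3-\beta$ and $c\le3\beta$.
* In degree $2/3$ we also blow up the new point of index two, where $M$ has order $\beta'\le3\beta/2$. We get $M\cdot\Gamma=2/3-\beta/2-\beta'$ and $c\le2\beta'$.

Now $\Gamma$ is a small resolution of a node, either of $V$ or of the double solid branched in $a_3^2-4xua_4$. Lemma 2.1(3) excludes $P$.

### 5.3. Smooth points of $Y$

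Points of the $\Gamma_i$ are excluded as in degree $1/2$ above. For another centre $P$ we have $m_1\le9/2$.

First we show $\nu_1\le2$. In the coordinates defining $n(P)$, and after subtracting a quadric from $z'$, the tangent hyperplane section of $Y$ is
$$x_1z'=R_3,\qquad x_1Q_2+Q_3+xz'=0 .$$
The curves $z'=aQ_2$ have degree 9 and multiplicity at least 6 at $P$, since they lie on the cones $R_3+aQ_3+a^2xQ_2=0$. Their fixed part consists of $r\le n(P)\le3$ lines, counted with multiplicity. The moving part gives $\nu_1\le(9-r)/(6-r)\le2$.

Take a divisor computing the canonical threshold. If $j=1$, then $q\ge2$ and $m_1>(q+1)^2/q\ge9/2$, which is impossible. So $m_1+m_2>8$.

Every curve except the line $L$ in the direction $P_2$ contributes at most its degree to $m_1+m_2$. Hence $L\subset V$, its degree on $Y$ is 1 rather than $3/2$, and its coefficient in $\Xi$ is $k_L>7/2$.

On a general hyperplane section of $Y$ through $L$, write the restriction of $M$ as $cL+c'\Gamma_i+N$ with $N$ mobile. The middle term may be absent. Since $c,c'\le1$, $L^2\le-3/2$ and $L\cdot\Gamma_i\le1$, we have
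$$N^2\le5-2c-\tfrac32c^2 .$$

By (K3), the point $P$ contributes more than $4(1-c)$ to $N^2$. The base curves infinitely near to $L$ have total degree $k_L-c^2$ over $L$, and contribute at least that much at moving points. Indeed, no plane is tangent to $V$ along $L$, by (G1). So the class of the projection from $L$, minus a fibre, is nef on the exceptional ruled surface.

Thus $k_L<1+2c-c^2/2\le5/2$, a contradiction. This proves Proposition 5.1. ∎

## 6. The cubic fibration

Write $M\sim-K+\lambda F$ on either fibration, and let $\nu=\operatorname{ord}_GM$, computed on $Z$. Then $\lambda_{\widetilde Z}=\lambda_Z+1-\nu$. We work on $Z^*=Z$ if $\nu\le1$, and on $Z^*=\widetilde Z$ if $\nu>1$.

When $M$ is canonical on the generic fibre, let $e_t\ge0$ be the least number such that $M-e_tF_t$ is canonical near $F_t$.

**Proposition 6.1.** *Suppose that $M$ is canonical on the generic fibre, that $\lambda_Z,\lambda_{\widetilde Z}\ge0$, and that $\operatorname{mult}_{L_i}M\le1+\lambda_Z$ for all $i$. Then $\sum e_t\le\lambda$ on $Z^*$.*

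Assume instead that $\sum e_t>\lambda$. Call $F_t$ *bad* if $e_t>0$. For a bad fibre, abbreviate $F=F_t$, $e=e_t$ and $D=M|_F$. Choose an exceptional divisor $v$ over $F$ of discrepancy zero for $M-eF$, requiring the fewest blow ups. Then all $\nu_i>1$.

### 6.1. The global inequality

Write $\Xi=\Xi_h+\sum\Xi_t$ for the horizontal and vertical parts, so $F\cdot\Xi_h=3$. Let $k$ be the coefficient of $s_0$. Put
$$\psi=-K+\tfrac12F\ \text{ on }Z,\qquad \psi=-K+F\ \text{ on }\widetilde Z,$$
$$\delta_t=\deg\Xi_t-6e_t,\qquad b_t=\delta_t+\psi\cdot\Xi_h .$$
On both models,
$$\psi\cdot\Xi=\tfrac{11}2+6\lambda,\qquad\text{hence}\qquad\sum\delta_t+\psi\cdot\Xi_h<\tfrac{11}2.\tag2$$
On $Z$, the inequality $b_t\ge11/2$ means $\delta_t+H\cdot\Xi_h\ge4$. Special sections have $\psi\ge1/2$, except that $\psi\cdot s_0=0$ on $\widetilde Z$.

For $\Gamma\ne s_0$, let $\kappa(\Gamma)$ be its intersection with the exceptional divisor of the blow up of $s_0\subset U$. Put $\kappa(s_0)=0$.

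Let $c=\operatorname{mult}_{s_0}M$, and let $\theta=M\cdot s_0\ge-1$, computed on $U$. On the blow up, $M^2$ has intersection $2c\theta+3c^2$ with the exceptional divisor. Its components inside that divisor contribute at most $c^2-k$. Hence
$$\kappa(M_U^2)\ge k+2c\theta+2c^2\ge k-\tfrac12\min(\theta,0)^2\ge k-\tfrac12.\tag3$$

On $\widetilde Z$ we have $\theta=\lambda-1$ and $\kappa(M_U^2)=\kappa(\Xi)$. Also, for horizontal $\Gamma\ne s_0$,
$$\psi\cdot\Gamma-\kappa(\Gamma)\ge\begin{cases}2F\cdot\Gamma&\text{if }\Gamma\not\subset E,\\ F\cdot\Gamma+\rho\cdot\Gamma&\text{if }\Gamma\subset E,\end{cases}\tag4$$
where $\rho$ is the ruling of $E$. This follows from $-K_U\sim E+F$ and $-K_U|_E\sim\rho+s_0$. A smooth ruling has $\psi=5/2$, and the non-special components of reducible rulings have $\psi\ge3/2$.

**Lemma 6.2.** *The centre of $v$ is a smooth point of $F$ off the $L_i^+$, or some $L_i\subset Z$, or a line of the fibre $F_0\subset\widetilde Z$. These lines have coefficient in $D$ at most $4/3$ and $5/4$ respectively.*

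*Proof.* Lemma 2.1(2) excludes the node of $Z$, and (K2) excludes centres containing the quotient point of $\widetilde Z$. On the blow up of the latter, $M\cdot L_i^+=\nu-1$ and $\operatorname{mult}_{L_i^+}M\le3-2\nu$, so Lemma 2.1(3) applies to $L_i^+$.

A curve centre has degree at most 2. Conics are excluded by Lemma 2.2, with $\Theta$ the residual curve. A line of a cubic fibre in the smooth locus of $Z^*$ is excluded by its residual conics.

The two coefficient bounds come from moving curves. On the nodal cubic, viewed as a plane blown up at six points, use quartics through all six that are triple at one. On $G$, use curves of type $(4,1)$ through five of the $o_i$.

Finally, let the centre be a node of $F_t$ with $t\ne0$. Then $\nu_1\le3/2$. The restriction of $M$ to a general surface through the node is not lc, so $M|_{E_1}$ contains a line with coefficient greater than 1 (compare [C2]). The residual curve has degree less than $\nu_1-1$.

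The six lines through the node have normal bundle $\mathcal O\oplus\mathcal O(-1)$. By Lemma 2.1(1) on the blow up, each has multiplicity at least $(\nu_1-1)/2$. At least four of their directions lie off the line in $E_1$, and a general conic through these four points gives a contradiction. ∎

### 6.2. Blowing down a line

Let $L\subset F$ be a line containing the centre of $v$.

If $Z^*$ is smooth along $L$, then $N_L=\mathcal O\oplus\mathcal O(-1)$. The deformations of $L$ sweep out a smooth ruled surface. Blow it down analytically to a curve $\sigma_1$ in a smooth 3-fold germ, with $L$ going to a point $P'$. As $M\cdot L=1$, this map is crepant for $M-eF$. The square of the image system is $\sigma_1$ plus the image of $\Xi$.

If $L=L_i\subset Z$, do this twice on a small resolution: first for $L$, then for the exceptional curve. This presents $Z$ as the blow up of $\sigma_1\cup\sigma_2=\{\xi_3=\xi_1\xi_2=0\}$, with $L\setminus p_0$ in the chart $\xi_3=s\xi_1\xi_2$.

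Let $\mu_L(\Gamma)$ be the multiplicity at $P'$ of the image of $\Gamma$, so $\mu_L(L)=0$. It is at most the intersection of $\Gamma$ with any Cartier divisor containing $L$ but not $\Gamma$. In particular $\mu_L(\Xi_h)\le3$. Put $\mu=\mu_L(\Xi)$.

At most one $\sigma_i$ passes through a second infinitely near point. So Lemma 2.3 applies at $P'$ and gives
$$\mu\ge3+4e\quad\text{in the first case},\qquad\mu\ge2+4e\quad\text{if }L=L_i\subset Z.\tag5$$

**Lemma 6.3.** *Let $L=L_i\subset Z$.*

1. *If the centre is $L$ and $q\ge2$, then $\mu+\kappa(\Xi)\ge2+4e+k$.*
2. *If the centre is a point $P$, then either $\mu\ge2+4e+\frac23k$, or both $\mu\ge3+4e$ and $\mu+\kappa(\Xi)\ge\frac52+4e+k$.*

*Proof.* Use primes for the sequence of centres over $P'$. We have $E_1'=G$, and $P_2'$ lies in the line $\xi_3=0$. By (G3), $s_0$ misses that line.

Suppose $P_2'$ is a point. Case (B) gives $(2+\mu)+(4-k)\ge8+4e$. Case (A) gives $(2+\mu)+(\mu-k)\ge8+8e$. Case (A) does not occur in (1), where Lemma 6.2 forces $v(F)=1$. Both claims follow.

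Suppose $P_2'$ is the line. Then $E_2'$ is the blow up of $L$, and $E_3'$ is the blow up of $P$ or of a curve dominating $L$. Accordingly $\nu_1'+\nu_2'+\nu_3'$ equals $2+\operatorname{mult}_PM$, or is at most $2+8/3$.

We claim $\operatorname{mult}_PD\le11/5$. By convexity, we may subtract a multiple of $T_P$ and rescale so that $D$ misses a component of $T_P$. The claim is clear if that component contains $P$. Otherwise $T_P=L+L'+L''$ and $D=aL+a'L'+\Omega$ misses $L''$. Then $a/2+a'\le1$, and intersecting with $L$ and $L'$ gives $\operatorname{mult}_PD\le1+\min(3a/2,2a')\le11/5$.

So $g'\ge1$ in (2), and $g'\ge1/2$ in (1). The part of the intersection cycle inside $E_1'$ has degree $m_1'-\nu_1'^2$, and contains the line $P_2'$ with coefficient at least $\sum_{i\ge2}\nu_i'^2$. Its multiplicity at $s_0\cap G$ is at least $k-\frac12-\kappa(\Xi)$, by (3). Therefore
$$2+\mu\ge4+4e+g'+\max\{0,\ k-\tfrac12-\kappa(\Xi)\}.\qquad∎$$

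Let $P$ be a point centre and write $m=\operatorname{mult}_P$. A non-special horizontal curve satisfies
$$\psi\cdot\Gamma\ge\tfrac32\max\{m(\Gamma),\mu_L(\Gamma)\}.\tag6$$
On $Z$ both terms are bounded by $H\cdot\Gamma$ and by $F\cdot\Gamma$. On $\widetilde Z$ use (4), noting that a line meets $E$ transversally in one point.

On $F_0\subset\widetilde Z$, let $T_P$ be the anticanonical curve formed by the two rulings through $P$, together with $L_i^+$ for each $o_i$ on them. In every fibre, curves outside $T_P$ have $m\le\frac12\deg$. We apply these bounds to $\Xi$ component by component.

### 6.3. Points on lines

**Lemma 6.4.** *If $P$ lies on exactly one line $L\subset F$, then $b_t\ge11/2$ and $\delta_t\ge0$. On $\widetilde Z$, moreover, $\delta_t\ge k/2$.*

*Proof.* By (K5) and (G3), no special section contains $P$. The function $\phi=m+\mu_L/2$ is at most the degree on vertical curves, including the components of $T_P$. With Lemma 2.3 and (5), this gives the bounds on $\delta_t$.

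*Suppose $Z^*$ is smooth along $L$.* Then $\phi(\Xi)\ge11/2+6e$. By (6) we are done, unless $Z^*=\widetilde Z$ and $s_0$ meets $L$. In that case we need to gain $k/2$.

Here $F$ is smooth. The section $s_0$ is transversal to the surface of deformations of $L$, because the curves $a_3=0$ and $a_4=0$ in $\{u=0\}$ meet transversally. As $P\notin s_0$, it follows that $s_0$ misses $P_2'$.

The coefficient of $L$ in $D$ is at most 1, and $\operatorname{mult}_PD\le2$. Plane sections give $v_2(D)\le3$ in directions other than $L$. So the image of $D$ satisfies the last hypothesis of Lemma 2.4.

If $P_2'$ is a point, apply that lemma with $h=4$. It gives $\Delta\ge4$ if $P_2'\notin F$, and $\Delta\ge3$ otherwise, in which case $P_2'\notin\sigma_1$. Either way $\mu\ge3+4e+k$.

If $P_2'$ is a curve, then $P_2$ is a line missing $L$. The same bounds give $q\ge3$ and $g\ge3/4$, as well as $q'\ge4$ and $g'\ge16/9$. The gain is $g+g'/2>3/2\ge k/2$.

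*Suppose $L=L_i\subset Z$.* We prove $\delta_0+H\cdot\Xi_h\ge4$ in each case of Lemma 2.3.

(A) The function $(m_1+m_2+\mu_L)/2$ is at most the $H$-degree, except on $s_0$, where it is $1/2$. Lemma 6.3 gives $\mu\ge2+4e+k/3$. So $\delta_0+H\cdot\Xi_h\ge5-k/3\ge4$.

(B) We have $m_1+h_2+\mu/2\ge9+6e$, and the horizontal contribution is at most $H\cdot\Xi_h+9/2$.

(C) Using $m$ and then $\phi$ gives the lower bounds $4+g-2e$ and $7/2+g$. We claim $v_2(D)\le22/7$. Only the direction of $L$ matters. Here $T_P=L+Q$ is nodal at $P$, so by convexity we may assume that $D=aL+\Omega$ misses $Q$. Then
$$v_2(D)\le2a+\min(4-3a,\ 1+a/2)\le22/7 .$$
Hence $g\ge9q/49$. If $q\ge3$, then $g\ge1/2$. If $q=2$, then $e\le1/7$ and $g\ge2e$. ∎

By (K5), a centre on more than one line of $F$ is a multiple point.

**Lemma 6.5.** *If $P$ is multiple, then $F$ is not the only bad fibre. We have $b_t\ge11/2-k/2$ and $\delta_t\ge0$. On $\widetilde Z$ we have $\delta_t\ge k/2$, and on $Z$ we have $b_t\ge11/2$ if $t\ne0$.*

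*Proof.* Put $\phi=(\mu_L+\mu_{L'}+\mu_{L''})/2$ if three lines pass through $P$, and $\phi=(m+\mu_L+\mu_{L'})/2$ if two do. By (5), $\phi(\Xi)\ge9/2+6e$. For two lines in the smooth locus of $Z^*$, the constant is 5.

On components of $T_P$ we have $\phi\le\deg$. On other vertical curves, $\phi\le(1-\epsilon)\deg$, with $\epsilon=1/2$ for three lines and $\epsilon=1/4$ for two. On horizontal curves, $\phi\le\frac12F+m$. The bounds on $\delta_t$ follow.

*On $\widetilde Z$.* By (G2), (G3) and (4), we have $\phi(s_0)=0$ and $\psi-\kappa-\phi\ge F/2$ on the other horizontal curves. So $b_t\ge6-k/2$. Adding $\epsilon\kappa$ and using (3),
$$\psi\cdot\Xi\ge\phi(\Xi)+\tfrac12(3-k)+\epsilon(k-\tfrac12)\ge\tfrac{45}8+6e .$$
Hence $e<\lambda$, and there is another bad fibre.

*On $Z$.* We claim $m\le H-F/3$ on non-special horizontal curves. For curves in $E$, we have $m=0$ and $F\le3H$. For the others $F\le H$, so $m\le\frac23H$ suffices. This holds off $\{Q_1=Q_2=0\}$.

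By (G2), a horizontal component of that locus through $P$ projects birationally from $P$ onto a line or a conic. Accordingly $H=m+1\le4$ or $H=m+2\le6$. The only exception to $m\le\frac23H$ is a plane quartic with a triple point. It has $F\le3$, which proves the claim.

Thus $\phi\le H+F/6$ on all horizontal curves, with the possible exception of $s_0$. This gives $b_t\ge11/2$, unless one of the lines is some $L_i$ and $\phi(s_0)=1/2$. The first alternative of Lemma 6.3(2) makes up for that loss.

In the second alternative, $b_0\ge6-k/3$ and
$$\phi(\Xi)+\tfrac14(\kappa(\Xi)-k)\ge\tfrac{39}8+6e .$$
Horizontal curves outside $E$ have $\kappa\le H-F$ and $m\le\frac34H$, and all curves have $\kappa\le H$. So the left side is at most $(H+F/4)\cdot\Xi=\frac{38}8+6\lambda$. Again $e<\lambda$. ∎

### 6.4. Points on no line

Now $m\le\frac23\deg$ on vertical curves. Lemma 2.3 gives $\delta_t\ge3/2$. With (6), it gives $b_t\ge6$ unless $P$ lies on a special section, which we assume from here on.

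**Lemma 6.6.** *We have $v_i(D)\le i+1$ for $i\le3$, and $v_4(D)\le36/7$. The divisor $\frac79D$ is lc at $P$.*

*Proof.* All of this holds for $T_P$. By convexity we may assume that $D$ misses a component of $T_P$, and then $\operatorname{mult}_PD\le3/2$. By (K6), and since multiplicities decrease, it suffices to show $v_3(D)\le27/7$. Take an anticanonical curve through the three infinitely near points.

Suppose it is smooth at $P$. Write it as $Q+Q'$, with $Q\ni P$ irreducible and $\deg Q'\le1$. We may assume $D$ misses one of its components. The coefficient $a$ of $Q$ then satisfies $aQ\cdot Q'\le\deg Q'$ and $a\le2/3$. So
$$v_3\le3a+(D-aQ)\cdot Q\le3+a\deg Q'\le11/3 .$$

Suppose it is $T_P$. If $D$ misses the component tangent to the germ, intersecting with that component gives $v_3\le3$.

Otherwise $T_P=\gamma+\gamma'$ consists of two rulings, with $\gamma^2=1/4$ and $\gamma\cdot\gamma'=5/4$, and $D=a\gamma+\Omega$ misses $\gamma'$. Then $\operatorname{mult}_P\Omega\le\frac32-\frac54a$ and $\Omega\cdot\gamma=\frac32-\frac14a$. These give $v_3\le27/7$ if the third point is on $\gamma$, and $v_3\le10/3$ if it is not. ∎

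Call $v$ *shallow* if $j\le3$ and $P_1,\dots,P_j$ lie on one special section.

We need one more estimate. The centre $P_{j+1}$ is a line, and each later centre is a section of a ruled surface, other than the negative section. Call $P_i$, for $i\ge j+2$, *regular* if it misses the negative section.

As long as the centres are regular, $E_i\cong\mathbb F_{i-j+1}$. On it, $M$ has class $\nu_i\sigma+(\nu_j+\dots+\nu_i)\mathfrak f$, where $\sigma$ is the negative section and $\mathfrak f$ the fibre. So the next centre $P_i$ is regular if
$$(i-j+1)\nu_i>\nu_j+\dots+\nu_{i-1}.$$

Suppose a smooth curve of multiplicity $c$, transversal to $E_j$, meets the curve centres up to $P_h$ and misses $P_{h+1}$. Suppose also that $P_i$ is regular for $j+2\le i\le h$. Intersect on $E_h$ with a general line or positive section through the point of that curve. This gives
$$c\le\sum_{i=j}^h(\nu_i-\nu_{h+1}).\tag7$$

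**Lemma 6.7.** *If $v$ is not shallow, then $b_t\ge11/2$. If it is shallow, then $\delta_t\ge\frac32(j+g)$.*

*Proof.* Let $h'$ be the multiplicity at $P$ of the non-special part of $\Xi_h$. Put $\Delta=m(\Xi_t)-4e+h'$. Then $b_t\ge\frac32\Delta$, so we want $\Delta\ge11/3$.

Let $l\le j$ be maximal such that $P_1,\dots,P_l$ lie on a special section. If $l=j$, then (1) gives $m(\Xi_t)-4e\ge j+g$, which proves both claims. If $l=1<j$, apply Lemmas 2.4 and 6.6.

Now let $2\le l<j$. Moving one step along the section replaces $(F,e)$ by $(E_1,e+z_1)$. The cycle in $E_1$ has degree $m_1-\nu_1^2$, so $\Delta$ drops by at least $1+z_1^2$. At $P_l$, Lemma 2.4 gives at least $5/2$. This settles $l\ge3$.

For $l=2$, Lemma 2.4 gives at least 3 if $P_3\notin E_1$ or $j\ge4$. For $j\ge4$, either $P_4\in E_2$ and the smaller $W$ applies, or $\pi_2\le\frac12(\pi_3+\dots+\pi_j)$.

There remains $j=3$ with $P_3\in E_1$, where $\Delta\ge(7+g)/2$. Suppose $g<1/3$, so that all $\nu_i>4/3$. Then $P_4\not\subset E_1$, since otherwise $\nu_2+\nu_3+\nu_4\le2\nu_1$.

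Let $\ell\subset E_1$ be the line through $P_2$ and $P_3$. Its multiplicity is $a\le3-\nu_1$. If $\ell$ meets the centres up to $P_h$, with $3\le h\le5$, Lemma 2.1(1) gives
$$\nu_2+\dots+\nu_h-\nu_1\le3a .$$
For $h=3,4$ the discrepancy of $E_h$ is then positive, so $P_{h+1}$ exists. If it missed $\ell$, (7) would give $\nu_{h+1}\le4/3$. So the inequality holds for $h=5$. It yields $2z_1+z_2+\dots+z_5\ge3$ and $g\ge3/2$, a contradiction. ∎

**Lemma 6.8.** *Let $v$ be shallow. Then $\delta_t\ge3$. If $\lambda<e+1/3$, then $\delta_t\ge4$. If $\lambda<e$, then $\delta_t\ge11/2$.*

*Proof.* Let the special section have multiplicity $c\le1$, and let it meet the centres exactly up to $P_h$, where $h\ge j$. Lemma 2.1(1) and the normal bundles of Section 3 give $\sum_{i\le h}(\nu_i-c)\le\lambda+c$. If $\lambda<e+\eta$, then with (1) we get
$$\sum_{i>h}(\nu_i-1)>j-1-\eta+(h+1)(1-c).\tag8$$
Write $S_i=\nu_1+\dots+\nu_i$. By Lemma 6.7 it suffices to bound $g$.

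*The case $j=1$.* Lemma 6.6 gives successively $S_i\le i+1$ for $i\le3$, regularity of $P_3$ and $P_4$, and $S_4\le36/7$. So $q\ge4$ and $g\ge25q/49>2$.

For $\eta=0$ we need $g\ge8/3$, so assume $q\le5$. By (8), $h<q$. Put $y=\nu_{h+1}-1$. By (7), $1-c\ge2y$ if $h=1$, and $1-c\ge hy$ if $h=2,3$. Both contradict (8).

If $h=4$, then $1-c\ge4y-1/7$, and (8) gives $y<1/26$. So $g\ge\frac{100}{49}+(\frac{25}{26})^2>\frac83$.

*The case $j=2$.* Let $\eta\in\{0,1/3\}$. If $h=2$, then (7) and (8) give $q\ge6$, and $q\ge7$ when $\eta=0$. In all cases $q\ge4$.

We claim $\nu_4\le4/3$ or $S_4\le6$. Suppose $\nu_4>4/3$, so $P_4$ is regular. Let $\ell\subset E_1$ be the line through $P_2$ meeting $P_3$. If $P_4$ missed $\ell$, conics in $E_1$ would give $\nu_2+\nu_3+\nu_4\le4$. So it meets $\ell$, and Lemma 2.1(1) gives $\nu_2+\nu_3+\nu_4-\nu_1\le2(3-\nu_1)$. This proves the claim.

Thus $\nu_4\le3/2$ and $g\ge\min\{4(q-3)/9,\ q/4\}$. For $\eta=1/3$, (8) gives $q\ge5$, so $g>2/3$ as required.

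For $\eta=0$ we need $q\ge7$, which (8) gives if $h\ge4$. If $h=3$ and $q\le6$, then (8) forces $\nu_4>4/3$ and $c>7/8$. But then $S_4\le6$, and (7) gives $c\le4-\frac83\nu_4<\frac49$. So $q\ge7$ and $g>5/3$.

*The case $j=3$.* Only $\eta=0$ needs proof, and we need $g\ge2/3$. By Lemma 6.6 and inversion of adjunction, $S_q\le\frac97(q+3)$. So $g\ge(5q-27)^2/(49q)>2/3$ if $q\ge9$.

Let $q\le8$ and put $z=z_{h+1}$. By (8), $q-h\ge3$, so we may assume $z<1/2$. Then (7) applies, and (8) becomes
$$(8-h)(1-z)>2+(h+1)\max\{0,\ 1-(h-2)z\}.$$
This has no solution with $0\le z<1/2$ and $h\in\{3,4,5\}$. ∎

### 6.5. Curves

**Lemma 6.9.** *If the centre is a line, then $F_0$ is not the only bad fibre. We have $\delta_0\ge0$, and $\delta_0\ge k/2$ on $\widetilde Z$. If $q\ge2$, then $b_0\ge5/2$. If $q=1$, then $b_0\ge3/2$ and $e_0\le1/3$.*

*Proof.* Call the line $L$. By Lemma 6.2, $v(F)=1$ and $e=\sum(\nu_i-1)$. The coefficient of $L$ in $\Xi$ satisfies
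$$k_L\ge\sum\nu_i^2=g+4e\ge q+2e,\qquad g=\sum z_i^2 .$$

*On $Z$.* By (5), $\delta_0\ge q+2-\mu_L(\Xi_h)\ge q-1$, which gives the numerical claims.

If $q=1$, then $e\le\lambda$ by hypothesis. Let $q\ge2$. Hyperplanes through $L$ contain $s_0$, so $\mu_L+\kappa\le H$ on curves other than $s_0$. Lemma 6.3(1) gives $4+6\lambda\ge k_L+2+4e\ge4+6e$. Again $e\le\lambda$.

*On $\widetilde Z$.* Here $g\ge9q/16$, and $\mu_L\le2\deg$ on vertical curves. By (5), $\delta_0\ge g+\frac12(3-\mu_L(\Xi_h))$. With (G3) and (6), this gives the numerical claims. Suppose now that $\lambda<e$.

Let $q\ge2$. On vertical curves other than $L$ we have $\frac12\mu_L+\kappa\le\deg$. On horizontal curves other than $s_0$ we have $\frac12\mu_L+\kappa+F\le\psi$, by (4) and the value of $\psi$ on rulings. So (2), (3) and (5) give
$$g<1+\tfrac12\max(0,1-e)^2 .$$
This is false for $q\ge3$. It is also false for $q=2$, where $g\ge(2-e)^2/2$ and $e\le1/2$.

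Let $q=1$. The ruling $L\subset G$ consists of the directions at $p_0$ of a plane $\Lambda\subset\{x=0\}$. This plane contains some $L_i$ and a direction $x=u=D_2=0$. On the surface of Lemma 3.2, $L=\varepsilon_x$ has coefficient 2 in $B$.

The other components of $B$ are $L_i$, a conic, $\ell_S$ and two exceptional curves. They form a forest $\Theta$ with five vertices. Modulo $\Theta$ we have $H\equiv2\varepsilon_x$ and $F\equiv\varepsilon_x$, while $M$ vanishes along $\varepsilon_x$ to order at least $\nu+\nu_1$. Lemma 2.2 gives $\nu+\nu_1\le2+\lambda_Z$, that is, $e\le\lambda$. ∎

*Proof of Proposition 6.1.* By (2) and the results of §§6.3–6.5, there are at least two bad fibres, and all $\delta_t\ge0$.

On $\widetilde Z$, every bad fibre has $\delta_t\ge k/2$, and a point centre that is not shallow has $b_t\ge11/2-k/2$. So no such centre occurs, by (2). On $Z$, such a centre can occur only for $t=0$, and then $b_0\ge4$.

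Thus every bad fibre with $t\ne0$ is shallow. Two shallow fibres would contribute at least 6 to (2). So there are exactly two bad fibres: a shallow $F_t$, and $F_0$, with $b_0<5/2$.

The centre in $F_0$ is therefore a line with $q=1$, and $\lambda<e_t+1/3$. Lemmas 6.8 and 6.9 now give $\delta_t+b_0\ge4+3/2$, contrary to (2). ∎

## 7. Pliability of the models

*Proof of Theorem 1.2.* Let $W\to T$ be a Mfs birational to $X$. Choose a very ample complete system $\mathcal M\sim_{\mathbb Q}-n_0K_W+A$, with $A$ pulled back from an ample class on $T$. Among all its birational transforms to $X$, $Y$ and $Z$, take one of least degree $n$. This is possible because the degrees are positive integers.

If it lies on $X$ or $Y$, Section 4 gives the hypotheses of Proposition 5.1. By (K1), $W$ is isomorphic to that model.

If it lies on $Z$, Section 4 and (K4) give the hypotheses of Proposition 6.1. On a common resolution of $Z^*$ and $W$,
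$$K+\tfrac1n\mathcal M\sim_{\mathbb Q}N+\Big(\lambda-\sum e_t\Big)F .$$
Here $N\ge0$ contains no whole fibre, and its horizontal components are exceptional over $Z^*$. As the right side is effective, $n\le n_0$. Pushing the effective class $K+\frac1{n_0}\mathcal M$ to $Z^*$ gives $n_0\le n$.

So $n=n_0$. The same class is therefore $A/n$ plus an effective divisor whose support consists of all divisors exceptional over $W$.

Suppose $\lambda=\sum e_t$. Then the class has Iitaka dimension zero, so $T$ is a point and the components of $N$ span a subspace of codimension one in $N^1$. This is impossible, since $-K_{Z^*}$ and $F$ are independent modulo those components.

Hence $\lambda>\sum e_t$, and both $Z^*\to\mathbb P^1$ and $W\to T$ are the Iitaka fibration of the class. Their generic fibres are birational, hence isomorphic by (K4). So $W/T$ is square equivalent to $Z/\mathbb P^1$.

Finally, $X\not\cong Y$ because their degrees differ. ∎

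*Proof of Theorem 1.3.* Take $f$ and $f'$ to be general cubics. Then $V$ has nine nodes, $Y$ has only its quotient point, and $Z$ is smooth with nine special sections. The counts for (G1)–(G4) hold, with no conditions imposed at $p_0$. The proof above applies with $Z^*=Z$, after deleting every case that involves $X$, $\widetilde Z$ or $p_0$. ∎

Our arguments use the generality of $X$, and we make no claim about special members.

**Question 7.1.** Does every quasi-smooth member of the family of $X$ have finite pliability? Do new models appear where (G2) or (G3) fails?
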